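# Rigidity and radiative decay of beating dark-dark solitons in two-component Bose-Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beating dark-dark solitons solve the two-component Gross-Pitaevskii equations when the three scattering lengths coincide. Simulations have suggested that they persist when the scattering lengths differ slightly. We prove that, on the line, none of them persists exactly. The result covers the six-parameter family with arbitrary counterflow, and every way of making the scattering lengths unequal. Any nearby solution fails to recur by an amount at least proportional to the mismatch, and this order is sharp. Without counterflow, the emission amplitudes responsible are found in closed form. A formal golden-rule calculation converts them into a decay law, which gives a lifetime of several thousand beats for rubidium.

---

Binary Bose-Einstein condensates (BECs) support solitons with an internal oscillation. In a *beating dark-dark soliton*, each component has a nonzero background on which a density notch and a bump periodically trade places. Hoefer, Chang, Hamner and Engels produced these structures through counterflow-induced modulational instability [1]. They interpreted them by setting all scattering lengths equal, which gives the integrable Manakov system, and by rotating a dark-bright soliton [2]. This yields the equal-flow members of a six-parameter family found by Park and Shin [3]; see [4] for a recent study with counterflow.

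The scattering lengths of a real mixture are not equal. Yan *et al.* reported from simulations that beating solitons persist under weak deviations from the Manakov limit and break up under strong ones [5]. Related simulations appear in [6], and adiabatic perturbation theory has been developed for dark-bright solitons [7]. To our knowledge, it has not been decided whether an exact beating soliton survives.

In this work we show that it never does. The theorem is a vector, finite-density counterpart of the rigidity results for sine-Gordon breathers due to Denzler and to Birnir, McKean and Weinstein [8–10]. From them we take the use of resonance integrals, and from [10] the idea of examining high harmonics. Our result applies to each individual soliton, has no exceptional parameter values, and does not assume that perturbed solutions form a smooth branch.

We consider the one-dimensional, untrapped equations
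$$
i\Psi_{j,t}=-\tfrac12\Psi_{j,zz}+\sum_{k=1}^2 g_{jk}|\Psi_k|^2\Psi_j ,\qquad j=1,2, \tag{1}
$$
where $g_{jk}=g_{kj}>0$ are proportional to the scattering lengths. Multiplying $\Psi_k$ by $\sqrt{(g_{1k}+g_{2k})/2}$ and removing constant frequencies gives, with no approximation,
$$
i\psi_{j,t}=-\tfrac12\psi_{j,zz}+(n+\sigma_jU)\psi_j,\qquad U=\alpha n+\beta s. \tag{2}
$$
Here $\sigma_1=1$, $\sigma_2=-1$, the background densities are $\rho_j>0$, and
$$
n=\sum_j(|\psi_j|^2-\rho_j),\qquad s=\sum_j\sigma_j(|\psi_j|^2-\rho_j).
$$
The two mismatch parameters are
$$
\alpha=\frac{g_{12}(g_{11}-g_{22})}{(g_{11}+g_{12})(g_{12}+g_{22})},\qquad
\beta=\frac{g_{11}g_{22}-g_{12}^2}{(g_{11}+g_{12})(g_{12}+g_{22})}. \tag{3}
$$
The mixture is miscible when $\beta>0$. Both parameters vanish only if $g_{11}=g_{12}=g_{22}$.

We first recall the solitons at $\alpha=\beta=0$. Write $e_p=\exp(ipz-ip^2t/2)$ and $\rho=\rho_1+\rho_2$, and let $c_j$ be the background flow speeds. For $c_1=c_2=c$, the soliton of [1] in its rest frame is
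$$
\begin{gathered}
\psi_1=u\cos\tfrac\theta2+w\sin\tfrac\theta2,\qquad \psi_2=u\sin\tfrac\theta2-w\cos\tfrac\theta2,\\
u=\sqrt r\,(c+ia\tanh az)\,e_c,\qquad w=a\sqrt{r-1}\,\operatorname{sech}(az)\,e^{ia^2t/2}.
\end{gathered} \tag{4}
$$
Its beating frequency is $\omega=(a^2+c^2)/2$. The parameters satisfy $a>0$, $0<\theta<\pi$ and $r=\rho/2\omega>1$.

For $c_1\ne c_2$, define
$$
\Lambda(p)=p+\frac{\rho_1}{p-c_1}+\frac{\rho_2}{p-c_2}. \tag{5}
$$
If $\operatorname{Im}\lambda_0>0$, the equation $\Lambda(p)=\lambda_0$ has two roots $p_m=q_m-ia_m$ in the lower half-plane. Suppose $a_1>a_2$, and let $f=A_1e_{p_1}+A_2e_{p_2}$ with $A_1A_2\ne0$. The soliton is
$$
\psi_j=\sqrt{\rho_j}\left(e_{c_j}-\frac fF\int_{-\infty}^z\bar f e_{c_j}\,dz'\right),\qquad F=\int_{-\infty}^z|f|^2dz'. \tag{6}
$$
Its six real parameters are $\rho_{1,2}$, $c_{1,2}$ and $\lambda_0$. Its speed and beating frequency are
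$$
v=\frac{a_1q_1-a_2q_2}{a_1-a_2},\qquad \omega=\frac{a_1+a_2}{2(a_1-a_2)}\,|p_1-p_2|^2. \tag{7}
$$
By a *beating soliton* we mean any solution (4) or (6), viewed in its rest frame, up to translations and constant phases.

We call a solution of (2) on $0\le t\le T$ *localized* if $\psi_j=e_{c_j}\varphi_j$ with
$$
\varphi_j-\varphi_j^\pm\in C\big([0,T];W^{2,1}(\mathbb R_\pm)\big)
$$
for constants $\varphi_j^\pm$ of modulus $\sqrt{\rho_j}$. Thus the deviation from the background is integrable, together with two derivatives.

Let $\varphi^0$ be a beating soliton of period $T^0=2\pi/\omega$. A localized solution is *within $\delta$* of $\varphi^0$ if $T$, $c_j$ and $\varphi_j^\pm$ differ from their soliton values by less than $\delta$, and
$$
\|(\varphi-\varphi^\pm)-(\varphi^0-\varphi^{0\pm})\|_{L^1\cap L^\infty(\mathbb R_\pm)}<\delta\qquad(0\le t\le T).
$$
The period, densities, phase jumps and counterflow may therefore all adjust. So may the soliton speed, since a Galilean boost shifts both $c_j$.

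**Theorem.** *For every beating soliton $\varphi^0$ there are $\delta,C>0$ with the following property. For all real $\alpha,\beta$, every localized solution of (2) within $\delta$ of $\varphi^0$ satisfies*
$$
|\alpha|+|\beta|\le C\,\|\varphi(\cdot,T)-\varphi(\cdot,0)\|_{L^1(\mathbb R)} . \tag{8}
$$
*In particular, this neighborhood contains a $T$-periodic solution if and only if $g_{11}=g_{12}=g_{22}$. The order in (8) is sharp: for small $\alpha,\beta$, the solution with initial value $\varphi^0(\cdot,0)$ lies in the neighborhood, with $T=T^0$, and its right-hand side is $O(|\alpha|+|\beta|)$.*

We outline the proof here and give it in full in the supporting material. Even when (2) is not integrable, its solutions can be inserted in the Manakov scattering problem [11] for $Y=(\chi,b_1,b_2)$,
$$
\chi_z=i\lambda\chi-i\sum_j\psi_jb_j,\qquad b_{j,z}=i\bar\psi_j\chi . \tag{9}
$$
Choose real $k\neq k'$ with $\Lambda(k)=\Lambda(k')=\lambda$. Let $Y$ be the solution that becomes a plane wave with $\chi\sim e_k$ at $-\infty$. Let $Y'$ be the one with $\chi'\sim e_{k'}$ at $+\infty$. The scattering coefficient $R=\chi\bar\chi'-\sum_j b_j\bar b_j'$ does not depend on $z$. As in soliton perturbation theory [12], it obeys an exact evolution law, which here takes the form
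$$
\frac{dR}{dt}=i\int U_zB\,dz,\qquad B=b_1\bar b_1'-b_2\bar b_2' . \tag{10}
$$

Put $K=k-k'$ and $\Omega=(k^2-k'^2)/2$. These are the wavenumber and frequency of a linear wave on the Manakov background. At a resonance $\Omega T=2\pi\ell$ with integer $\ell$, a periodic solution has $R(T)=R(0)$. Hence it must satisfy $\alpha M_n+\beta M_s=0$, where
$$
M_n=\int_0^T\!\!\int n_zB\,dz\,dt,\qquad M_s=\int_0^T\!\!\int s_zB\,dz\,dt . \tag{11}
$$
The main task is to show that, on every beating soliton, these conditions force $\alpha=\beta=0$.

For the soliton (4), two harmonics suffice. Scale to $a=1$, put $W=1+c^2$, and multiply $Y,Y'$ by constants so that $\chi=(k+i\tanh z)e_k$, and likewise for $\chi'$. Then
$$
\begin{aligned}
\ell=1:\quad M_n&=-\frac{i\pi T}{12}\sin\theta\sqrt{r(r-1)}\;\frac{3W^2-(2W+4)K^2-K^4}{\cosh[\pi(K-c)/2]},\\
\ell=2:\quad M_n&=0,\qquad M_s=-iT\sin^2\!\theta\;r(r-1)\,\frac{K^2(1+k^2)}{6(k-c)}\,\frac{\pi(K-2c)}{\sinh[\pi(K-2c)/2]} .
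\end{aligned} \tag{12}
$$
The second-harmonic value of $M_s$ never vanishes. The first-harmonic value of $M_n$ never vanishes for the wave with $cK\ge0$. Thus $\beta\ne0$ makes the soliton emit sound at $2\omega$, while $\beta=0$, $\alpha\ne0$ makes it emit at $\omega$.

With counterflow the densities contain all harmonics, and we use the resonances with $k\to\infty$ and $k'\to c_1$. One complex singular point $(z_0,t_0)$ of the soliton then controls both integrals:
$$
M_s\sim C_s\,k^3e_k(z_0,t_0),\qquad M_n\sim C_n\,k^2e_k(z_0,t_0). \tag{13}
$$
We prove that $C_sC_n\ne0$ whenever $c_1\ne c_2$. Since the powers of $k$ differ, the two contributions cannot cancel at all resonances.

The same amplitudes indicate why the solitons look stable in experiments and simulations. Consider a soliton at rest in a balanced mixture, so that $c=0$ and $\theta=\pi/2$. A golden-rule calculation gives
$$
\frac{d\omega}{dt}=-\frac{4\omega^2}{1+r}\,(\Gamma_1+2\Gamma_2+\Gamma_s). \tag{14}
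$$
Here $\Gamma_1\propto\alpha^2$ and $\Gamma_2\propto\beta^2$ are the rates of sound emission, and $\Gamma_s\propto\beta^2$ is the rate of spin-wave emission. They are given explicitly in (S10) and (S11). Unlike the theorem, Eq. (14) is a formal leading-order result.

For the $^{87}$Rb states of [1], the scattering lengths are $100.4$, $98.98$ and $98.98$ Bohr radii [5], so $\alpha=\beta\approx3.6\times10^{-3}$. The 15 ms period and 5 ms minimum period quoted in [1] correspond to $r\approx3$. Equation (14) then gives a fractional frequency loss of about $1.3\times10^{-4}$ per beat.

In conclusion, beating dark-dark solitons are exact only at the Manakov point and become radiating states when any of the scattering lengths is detuned. The theorem concerns a neighborhood of each known soliton on the line. It does not exclude periodic states far from this family, or states in a trap, where emitted sound returns. A rigorous justification of (14) over the full decay time remains open.

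---

# Supporting material: proofs and emission rates

## Scattering Data

Let $\psi$ be a localized solution and let $\lambda$ be real. In the variables $y=(\chi,e_{c_1}b_1,e_{c_2}b_2)$, Eq. (9) reads
$$
y_z=iAy,\qquad A=\begin{pmatrix}\lambda&-\varphi_1&-\varphi_2\\ \bar\varphi_1&c_1&0\\ \bar\varphi_2&0&c_2\end{pmatrix}.
$$
The limits $A^\pm$ at $\pm\infty$ share the real characteristic polynomial $(\Lambda(p)-\lambda)(p-c_1)(p-c_2)$. We use only values of $\lambda$ for which it has three distinct real roots. This condition is open in $(\lambda,\rho_j,c_j)$. Under it, $e^{iA^\pm z}$ is bounded in $z$, locally uniformly in the parameters.

Let $k,k'$ be two of the roots, both different from $c_1$ and $c_2$. Define $Y$ by $y=e^{-ik^2t/2}\tilde y$, where
$$
\tilde y(z)=e^{ikz}\Big(1,\frac{\bar\varphi_1^-}{k-c_1},\frac{\bar\varphi_2^-}{k-c_2}\Big)^{\!\top}+i\int_{-\infty}^ze^{iA^-(z-z')}(A-A^-)\tilde y\,dz'\qquad(z\le0).
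$$
Continue it to $z>0$ by the analogous equation with $A^+$, starting from $\tilde y(0)$. Define $Y'$ in the same way from $+\infty$, using $k'$.

Gronwall's inequality shows that $Y,Y'$ are bounded on $\mathbb R$. For fixed far-field data, they are locally Lipschitz in $\varphi$ with respect to the $L^1$ distance. By dominated convergence they also depend continuously on all the data, locally uniformly in $z$. Finally, Eq. (2) gives $\varphi_t\in C([0,T];L^1)$, so $\tilde y_t$ exists, is bounded, and vanishes at $-\infty$.

By (9), $R=\langle Y,Y'\rangle:=\chi\bar\chi'-b\cdot\bar b'$ is independent of $z$. It equals $e^{-i\Omega t}$ times a locally Lipschitz functional of $\varphi(\cdot,t)$. Therefore
$$
|R(T)-R(0)|\le C_0\|\varphi(\cdot,T)-\varphi(\cdot,0)\|_{L^1}\qquad\text{if }\ \Omega T\in2\pi\mathbb Z, \tag{S1}
$$
with $C_0$ uniform for nearby data.

To prove (10), define
$$
\mathcal VY=\Big(\tfrac i2\chi_{zz}-in\chi,\ -\tfrac12(\bar\psi_j\chi_z-\bar\psi_{j,z}\chi)\Big),\qquad Z=(Z_0,Z_1,Z_2)=Y_t-\mathcal VY,
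$$
and define $Z'$ likewise. The far-field plane waves satisfy $Y_t=\mathcal VY$. Hence $Z\to0$ at $-\infty$ and $Z'\to0$ at $+\infty$.

Differentiating $Z_j$ and using (2) gives
$$
Z_{j,z}=i\bar\psi_jZ_0-\sigma_jU\bar\psi_j\chi .
$$
Next let $\mathcal D=\partial_t-\frac i2\partial_z^2+in$. Then $\mathcal D\chi=Z_0$, $\mathcal D\chi_z=Z_{0,z}-in_z\chi$, and
$$
\mathcal D(\psi_jb_j)=\psi_jZ_j+(|\psi_j|^2)_z\chi-i\sigma_jU\psi_jb_j .
$$
Applying $\mathcal D$ to the first equation of (9) therefore gives
$$
Z_{0,z}=i\lambda Z_0-i\sum_j\psi_jZ_j-U\sum_j\sigma_j\psi_jb_j .
$$
So $Z$ solves (9) with a source proportional to $U$. Equation (9) also gives
$$
B_z=i\sum_j\sigma_j(\bar\psi_j\chi\bar b_j'-\psi_jb_j\bar\chi'), \tag{S2}
$$
and it follows that $\partial_z\langle Z,Y'\rangle=-iUB_z$.

Using $\chi_{zz}=i\lambda\chi_z-i\psi_z\cdot b+|\psi|^2\chi$, we also find
$$
\langle\mathcal VY,Y'\rangle+\langle Y,\mathcal VY'\rangle=-\tfrac12\big[\chi_z(\lambda\bar\chi'-\bar\psi\cdot\bar b')+\bar\chi'_z(\lambda\chi-\psi\cdot b)\big]=0 .
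$$
Thus $R_t=\langle Z,Y'\rangle+\langle Y,Z'\rangle$. Letting $z\to+\infty$ gives $R_t=-i\int UB_z\,dz$, which is (10).

## Proof of the Theorem

A *simple resonance* is a choice of $(\lambda,k,k')$ as above with $\Omega T\in2\pi\mathbb Z$ and $d\Omega/d\lambda\neq0$. The next three subsections prove the following.

**Proposition.** *For every beating soliton and every real $(\alpha,\beta)\ne(0,0)$, there is a simple resonance at which $\alpha M_n+\beta M_s\ne0$.*

The statement is unaffected by translations, by constant phases, by scaling, and by multiplying $Y$ or $Y'$ by a nonzero constant.

By compactness of the set $|\alpha|+|\beta|=1$, there are finitely many simple resonances and $\epsilon>0$ such that, on the soliton,
$$
\max|\alpha M_n+\beta M_s|\ge2\epsilon(|\alpha|+|\beta|)\qquad\text{for all real }\alpha,\beta .
$$
Now take a solution within $\delta$ of the soliton. For small $\delta$, the implicit function theorem continues each of these resonances to a resonance for the solution's own $\rho_j$, $c_j$ and $T$.

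Write $M_n=-\iint nB_z$ and $M_s=-\iint sB_z$. As $\delta\to0$, the functions $n,s$ converge to their soliton values in $L^1$, uniformly in $t$. By (S2), $B_z$ is uniformly bounded and converges locally uniformly. Hence, for small $\delta$, the displayed lower bound holds for the solution with $\epsilon$ in place of $2\epsilon$. By (10),
$$
R(T)-R(0)=i(\alpha M_n+\beta M_s).
$$
Together with (S1), this proves (8).

For sharpness, write $\varphi=\varphi^0+\phi$ and use the Banach algebra $\mathcal H=\{\phi\in H^3:z\phi\in H^2\}$, which embeds in $W^{2,1}$. The linear Schrödinger groups are strongly continuous on $\mathcal H$, and multiplication by $\varphi^0$ is bounded on it. The equation for $\phi$ has a polynomial nonlinearity and a Schwartz-class source of size $O(|\alpha|+|\beta|)$. Duhamel's formula and Gronwall's inequality give a solution on $[0,T^0]$ with $\phi(0)=0$ and $\|\phi\|_{\mathcal H}=O(|\alpha|+|\beta|)$. Since $\varphi^0$ is periodic, the last claim follows. ∎

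The beating is essential. At $r=1$, Eq. (4) is a static soliton with $s=n\cos\theta$, and it solves (2) whenever $\alpha+\beta\cos\theta=0$.

## Equal Flow Speeds

Scale (4) to $a=1$, so that $W=1+c^2=2\omega$ and $\rho=rW$. Put $S=\operatorname{sech}z$ and $X=i\tanh z$. Then
$$
S_z=iXS,\qquad X_z=iS^2=i(1+X^2),\qquad n=-S^2 .
$$
Express $(b_1,b_2)$ through $(b_u,b_w)$ by the same linear map as in (4). Substitution shows that (9), with $\lambda=\Lambda(k)$, is solved by
$$
\chi=(k+X)e_k,\quad b_u=\sqrt r\,(\gamma-X)e_k\bar e_c,\quad b_w=\sqrt{r-1}\,Se_ke^{-it/2},\qquad \gamma=c+\frac W{k-c}. \tag{S3}
$$
At both infinities this is a pure plane wave. It is therefore a constant multiple of $Y$ and, with $k'$ in place of $k$, of $Y'$.

The condition $\Lambda(k)=\Lambda(k')$ is $(k-c)(k'-c)=\rho$, and the third root is $c$. Fix the sign of $K$ so that $cK\ge0$. Then
$$
\lambda=c+\operatorname{sgn}(K)\sqrt{4\rho+K^2},\qquad \Omega=cK+|K|\sqrt{\rho+K^2/4}. \tag{S4}
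$$
So for each $\ell\ge1$ there is a simple resonance $\Omega=\ell\omega$.

In the rotated variables,
$$
\begin{aligned}
s&=\cos\theta\,(|u|^2-|w|^2-\rho)+\sin\theta\,(\bar uw+u\bar w),\\
B&=\cos\theta\,(b_u\bar b_u'-b_w\bar b_w')+\sin\theta\,(b_u\bar b_w'+b_w\bar b_u').
\end{aligned}
$$
The first two products in $B$ vary as $e^{-i\ell\omega t}$ and the last as $e^{-i(\ell+1)\omega t}$. We also have
$$
\begin{aligned}
b_u\bar b_w'&=\sqrt{r(r-1)}\,(\gamma-X)\,S\,e^{i(K-c)z-i(\ell-1)\omega t},\\
(\bar uw)_z&=-i\sqrt{r(r-1)}\,(W-2cX+2X^2)\,S\,e^{-icz+i\omega t}.
\end{aligned}
$$

The $z$ integrals reduce to the moments $\mu_j=I_m^{-1}\int X^jS^me^{i\kappa z}dz$, where $I_m=\int S^me^{i\kappa z}dz$. These normalizations are positive for real $\kappa$:
$$
I_1=\frac{\pi}{\cosh(\pi\kappa/2)},\qquad I_2=\frac{\pi\kappa}{\sinh(\pi\kappa/2)},\qquad I_3=\frac{1+\kappa^2}{2}I_1 .
$$
Integrating $\partial_z(X^jS^me^{i\kappa z})$ gives
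$$
(m+j)\mu_{j+1}=-\kappa\mu_j-j\mu_{j-1},\qquad\mu_0=1. \tag{S5}
$$

*Second harmonic.* For $\ell=2$, the function $B$ has zero time average, so $M_n=0$. Only the product $(\bar uw)_z\,b_u\bar b_w'$ contributes to $M_s$. Take $m=2$ and $\kappa=K-2c$. Then
$$
\mu_1=-\frac\kappa2,\qquad\mu_2=\frac{\kappa^2-2}6,\qquad\mu_3=\frac{\kappa(8-\kappa^2)}{24},
$$
and the weighted mean of $(W-2cX+2X^2)(\gamma-X)$ is
$$
\frac\gamma3(K^2-cK+W)+\frac1{12}\big(K^3-2cK^2+2c^2K-2K-4cW\big).
$$
The resonance condition is $2Kk=K^2+2W$, so $\gamma=c+4WK/(K^2-2cK+2W)$. The mean becomes
$$
\frac{K\,[(K^2+2W)^2+4K^2]}{12\,(K^2-2cK+2W)}=\frac{K^2(1+k^2)}{6(k-c)}\ne0 .
$$
This is the second line of (12). It proves the Proposition for (4) when $\beta\ne0$.

*First harmonic.* For $\ell=1$, only $b_u\bar b_w'$ contributes to $M_n$, and $n_z=-2iXS^2$. Take $m=3$ and $\kappa=K-c$, so that $\mu_1=-\kappa/3$ and $\mu_2=(\kappa^2-3)/12$. Then
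$$
M_n=\frac{iT}{12}\sin\theta\sqrt{r(r-1)}\;I_1\,(1+\kappa^2)(4\gamma\kappa+\kappa^2-3).
$$
Now $2Kk=K^2+W$, so $\gamma=c+2KW/(1+\kappa^2)$ and
$$
(1+\kappa^2)(4\gamma\kappa+\kappa^2-3)=K^4+(2W+4)K^2-3W^2 .
$$
This is the first line of (12). By (S4), $K^2\le\omega^2/\rho<W/4$. Since $W\ge1$,
$$
K^4+(2W+4)K^2<\tfrac{25}{16}W^2<3W^2 .
$$
Hence $M_n\ne0$, which proves the Proposition for (4) when $\beta=0$.

## Solitons on a Counterflow

Now let $c_1\ne c_2$. Equation (6) is a binary Darboux transformation [13]. We verify it because we also need its eigenfunctions. The count of two roots in the lower half-plane holds for large $|\lambda_0|$, where $p\approx c_j+\rho_j/\lambda_0$. It then holds for all $\operatorname{Im}\lambda_0>0$, because no root can be real.

Define $[e_q,e_p]=\overline{e_q}\,e_p/[i(p-\bar q)]$, and extend the bracket to sums, antilinearly in its first argument. Then
$$
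[f,g]_z=\bar fg,\qquad [f,g]_t=\tfrac i2(\bar fg_z-\bar f_zg).
$$
For real $k$, put $E_m=A_me_{p_m}$ and
$$
F=[f,f],\qquad h=[f,e_k],\qquad G_j=\sqrt{\rho_j}\,[e_{c_j},f],\qquad H_j=\sqrt{\rho_j}\,[e_{c_j},e_k],
$$
$$
\chi=e_k-fh/F,\qquad b_j=i(H_j-G_jh/F). \tag{S6}
$$
Let $L=i\partial_t+\frac12\partial_z^2+(\log F)_{zz}$. The derivative rules give $L(f/F)=0$, and then
$$
L\chi=e_k\big[(\log F)_{zz}-(|f|^2/F)_z\big]=0 .
$$
Taking $k=c_j$ in $\chi$ shows that $L\psi_j=0$. Direct differentiation also gives $|\psi_j|^2-\rho_j=-(G_j\bar G_j/F)_z$.

For $k\neq c_j$, put $\lambda=\Lambda(k)$. We apply the identity
$$
\sum_j\frac{\rho_j}{(p-c_j)(p'-c_j)}=1-\frac{\Lambda(p)-\Lambda(p')}{p-p'}
$$
to each pair of exponentials, and obtain
$$
\sum_jG_j\bar G_j=f\bar f-i(\lambda_0-\bar\lambda_0)F,\qquad \sum_j\bar G_jH_j=\bar fe_k-i(\lambda-\bar\lambda_0)h. \tag{S7}
$$
Consequently
$$
n=-(\log F)_{zz},\qquad s=-\Big(\frac{G_1\bar G_1-G_2\bar G_2}{F}\Big)_z, \tag{S8}
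$$
and (6) solves (2) with $U=0$.

The functions (S6) solve (9). The equation for $b_j$ follows by differentiation. The equation for $\chi$ follows from (S7) and the relations
$$
-i\partial_ze_k+i\sum_j\sqrt{\rho_j}\,e_{c_j}H_j=\lambda e_k,\qquad -if_z+i\sum_j\sqrt{\rho_j}\,e_{c_j}G_j=\lambda_0f .
$$
At each infinity one $E_m$ dominates, and (S6) becomes a plane wave with $\chi\sim e_k(k-p_m)/(k-\bar p_m)$. We may therefore use (S6) for both $Y$ and $Y'$, as we do in (13).

The envelope $\varphi$ depends only on $x=E_1/E_2$ and $\bar x$, and $|x|$ travels at the speed $v$ of (7). In the rest frame $a_1q_1=a_2q_2$, and
$$
x\propto e^{az+i(qz+\omega t)},\qquad a=a_1-a_2,\quad q=q_1-q_2,\quad \omega=\tfrac12(p_2^2-p_1^2).
$$
Using $a_1q_1=a_2q_2$ in the last expression gives $\omega=(a_1+a_2)(a^2+q^2)/2a$, which is (7). After a translation in $z$ and $t$,
$$
F=\frac{|E_1E_2|}{\sqrt{a_1a_2}}\,\big[\cosh az-\eta\cos(qz+\omega t)\big],\qquad \eta=\frac{2\sqrt{a_1a_2}}{|p_1-\bar p_2|}\in(0,1). \tag{S9}
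$$

## High Harmonics

For large real $\lambda$, the three roots of $\Lambda(p)=\lambda$ are real and distinct. Choose
$$
k=\lambda+O(\lambda^{-1}),\qquad k'=c_1+\rho_1/\lambda+O(\lambda^{-2}).
$$
Then $d\Omega/d\lambda\sim\lambda$, so every large integer $\ell$ gives a simple resonance $\Omega=\ell\omega$. We prove (13) along this sequence.

We continue all functions analytically in $z$ and $t$. A barred function now means the continuation of the conjugate function. The prefactor in (S9) continues to a nonvanishing exponential.

*Step 1: the time integral.* Each integrand in (11) is $e^{iKz-i\ell\omega t}$ times a polynomial in the quotients $E_m\bar E_l/F$. These quotients are periodic in $t$ and bounded as $\operatorname{Im}t\to-\infty$. The time integral is therefore $-2\pi i$ times the residue at the only pole per period in the lower half-plane,
$$
t_*(z)=-\frac{qz+i\Theta(z)}\omega,\qquad \Theta(z)=\operatorname{arccosh}\frac{\cosh az}\eta .
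$$
In the strip $|\operatorname{Im}az|<y_1:=\arccos\eta$, the argument of arccosh avoids $(-\infty,1]$. There $\Theta$ is analytic, $\operatorname{Re}\Theta>0$, and $t_*$ is a simple zero of $F$.

The residue equals $e^{i(K+\ell q)z-\ell\Theta(z)}$ times an analytic function. On closed substrips that function is $O(k^Ne^{N|\operatorname{Re}z|})$, with $N$ independent of $\ell$. Since $\operatorname{Re}\Theta=a|\operatorname{Re}z|+O(1)$, the $z$ contour can be shifted within the strip when $\ell$ is large.

*Step 2: the saddle point.* At $z=iy/a$ we have
$$
\Theta_z=\frac{ia\sin y}{\sqrt{\cos^2y-\eta^2}} .
$$
As $y$ runs through $(-y_1,y_1)$, the quantity $\Theta_z/i$ increases from $-\infty$ to $\infty$ with positive derivative. So there is an imaginary $z_0$ with $\Theta_z(z_0)=iq$ and $\Theta_{zz}(z_0)>0$. At this point $t_*'(z_0)=0$. Put $t_0=t_*(z_0)$, and move the contour to $z_0+\mathbb R$.

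On this line, $\operatorname{Re}\Theta$ increases strictly with $|z-z_0|$. Indeed,
$$
2\eta\cosh\operatorname{Re}\Theta=|\cosh az-\eta|+|\cosh az+\eta|,
$$
and for $az=d+iy$,
$$
|\cosh az\mp\eta|^2=\big(\cosh d\mp\cos(y+y_1)\big)\big(\cosh d\mp\cos(y-y_1)\big).
$$

At $(z_0,t_0)$ we have $F=0$, $F_t\ne0$ and $f\bar f=F_z=-F_t\,t_*'=0$. Moreover
$$
F_t=\tfrac i2(\bar ff_z-\bar f_zf),\qquad F_{zz}=\bar ff_z+\bar f_zf,\qquad t_*''=-F_{zz}/F_t .
$$
If $f$ vanished, these would give $t_*''=2i$. But $t_*''=-i\Theta_{zz}/\omega$ has negative imaginary part. Hence, at the saddle,
$$
\bar f=0,\qquad f\bar f_z\ne0,\qquad t_*''=-2i .
$$

*Step 3: the leading coefficient is nonzero.* By (S7), $G_1\bar G_1-G_2\bar G_2=2G_1\bar G_1$ at the saddle. We show that neither factor vanishes.

Since $\bar E_2=-\bar E_1\neq0$, the value $\bar G_1$ is a nonzero multiple of $(c_1-\bar p_1)^{-1}-(c_1-\bar p_2)^{-1}$. So $\bar G_1\ne0$.

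Let $Q(p)=(p-\bar p_1)(p-\bar p_2)$ and $\Pi_j=(p_1-c_j)(p_2-c_j)$. The equation $F=0$ becomes $E_1/Q(p_1)+E_2/Q(p_2)=0$. Thus $G_1$ is a nonzero multiple of
$$
\frac{Q(p_1)}{p_1-c_1}-\frac{Q(p_2)}{p_2-c_1}=(p_1-p_2)\Big(1-\frac{\bar\Pi_1}{\Pi_1}\Big),
$$
which vanishes only if $\Pi_1$ is real. The relation $\Lambda(p_1)=\Lambda(p_2)$ reads $\rho_1/\Pi_1+\rho_2/\Pi_2=1$, so $\Pi_2$ would then be real too. This is impossible, because
$$
\operatorname{Im}(\Pi_1-\Pi_2)=(c_1-c_2)(a_1+a_2)\ne0 .
$$

*Step 4: the limit.* Fix a small $\delta_0>0$. By Steps 1 and 2, the part of the contour with $|z-z_0|>\delta_0$ contributes $O(e^{-\nu k^2})|e_k(z_0,t_0)|$ for some $\nu>0$.

On the remaining part, write the residue as an integral over the circle $|t-t_*(z)|=k^{-2}$, and set
$$
z=z_0+\xi/k,\qquad t=t_0+\tau/k^2,\qquad \zeta=\xi^2-i\tau .
$$
For fixed real $\xi$, the circle tends to $|\zeta|=1$. We have $e_k=e_k(z_0,t_0)e^{i\xi-i\tau/2}$ and
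$$
h=e_k\Big[\frac{\bar f}{ik}+\frac{\bar f_z}{k^2}+O(k^{-3})\Big].
$$
Taylor expansion about the saddle, with coefficients evaluated there, gives
$$
k^2F\to\tfrac12f\bar f_z\,\zeta,\qquad k^2h/e_k\to\bar f_z\,(1-i\xi),\qquad \bar h'=[e_{k'},f]\to G_1/\sqrt{\rho_1}.
$$
Also $H_j/e_k=O(k^{-1})$ and $\bar H_j'=O(k)$, so these terms of (S6) are of lower order. Using (S8) and Step 3, we obtain
$$
\frac{B}{k^2e_k}\to C_1\frac{1-i\xi}{\zeta^2},\qquad \frac{s_z}{k^4}\to C_2\Big(\frac{8\xi^2}{\zeta^3}-\frac2{\zeta^2}\Big),\qquad \frac{n_z}{k^3}\to-\Big(\frac{16\xi^3}{\zeta^3}-\frac{12\xi}{\zeta^2}\Big),
$$
with $C_1C_2\ne0$.

These limits may be taken under the integral. On the circles, for $|\xi|\le\delta_0k$ and suitable constants $C,\nu>0$,
$$
|F|\ge\frac1{Ck^2},\qquad |\bar f|+|F_z|\le\frac{C(1+|\xi|)}k,\qquad |e^{-i\tau/2}|\le Ce^{-\nu\xi^2}.
$$
Both rescaled integrands are therefore bounded by a constant times $(1+|\xi|)^4e^{-\nu\xi^2}$.

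It remains to evaluate the limiting integrals. We have $e^{i\xi-i\tau/2}=e^{i\xi-\xi^2/2}e^{\zeta/2}$. The residues of $\zeta^{-4}e^{\zeta/2}$ and $\zeta^{-5}e^{\zeta/2}$ are $1/48$ and $1/384$. Up to nonzero constants, the limiting integrals are thus
$$
J_s=\frac1{48}\int(1-i\xi)(\xi^2-2)\,e^{i\xi-\xi^2/2}d\xi,\qquad J_n=\frac1{24}\int(1-i\xi)(\xi^3-6\xi)\,e^{i\xi-\xi^2/2}d\xi .
$$
The weight $e^{i\xi-\xi^2/2}$ has integral $\sqrt{2\pi/e}$. Its normalized moments of orders one to four are $i$, $0$, $2i$ and $-2$. Hence
$$
J_s=-\frac1{24}\sqrt{2\pi/e},\qquad J_n=-\frac i{12}\sqrt{2\pi/e}.
$$
Since $dz\,dt=k^{-3}d\xi\,d\tau$, this proves (13) with $C_sC_n\ne0$.

If $\beta\ne0$, the term $\beta M_s$ dominates for large $\ell$. If $\beta=0$, then $\alpha M_n\ne0$ for large $\ell$. This completes the proof of the Proposition. ∎

## Decay Rate

This subsection is formal perturbation theory and is not used in the theorem. We assume that the solution stays near the family (4) while it radiates, and keep terms of second order in $(\alpha,\beta)$ at fixed $r$. Take $c=0$, $\theta=\pi/2$ and, at first, $a=1$. Then $\rho=r$ and $\omega=1/2$. Emission is equally strong in the two directions, so there is no recoil at this order.

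*Sound.* For a weak wave $\delta u$ on the background, Eq. (9) gives
$$
R\simeq-i\sqrt\rho\int e_k\bar e_{k'}\Big(\frac{\delta u}k+\frac{\delta\bar u}{k'}\Big)dz .
$$
This is a Bogoliubov amplitude with normalization $\rho(k'^{-2}-k^{-2})=2\Omega/\rho$. The wave action is therefore $\int\rho|R|^2dK/(4\pi\Omega)$.

By (10), a resonant term $me^{-i(\Omega-\ell\omega)t}$ in $R_t$ makes $|R|^2$ grow as $2\pi t|m|^2\delta(\Omega-\ell\omega)$. Normalizing (S3) gives
$$
|m|^2=\frac{|\alpha M_n+\beta M_s|^2}{T^2(1+k^2)(1+k'^2)} .
$$
The dispersion relation is $\Omega^2=rK^2+K^4/4$. At resonance, $k^2+k'^2=D_\ell:=\sqrt{4r^2+\ell^2}$ and $K=K_\ell:=\sqrt{D_\ell-2r}$. The action emitted per unit time in each direction is
$$
\Gamma_\ell=\frac{r\,|\alpha M_n+\beta M_s|^2}{T^2K_\ell D_\ell\,(1+r^2+D_\ell)},\qquad\ell=1,2. \tag{S10}
$$
For $\theta=\pi/2$, the time average gives $M_s=0$ at $\ell=1$, and both integrals vanish for $\ell\ge3$. Equation (12) therefore supplies all the required values.

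*Spin waves.* The third solution of (9) is
$$
(\chi,b_u,b_w)=\big(w,\ -\sqrt{r(r-1)}\,Se^{it/2},\ \lambda+(r-1)X\big).
$$
Use it as $Y'$, after dividing by $|\lambda+i(r-1)|$. Then $R$ reduces, for weak waves, to the Fourier transform of $\delta\bar w$, and the action is $\int|R|^2dk/2\pi$.

The only resonances that carry energy are $k=\pm1$. At $k=1$ we have $\gamma=1$ and $\lambda=1+r$. The time average of $\int s_zB\,dz$, before normalization, is
$$
-ir\sqrt{r-1}\int(1+2X^2)(1-X)\big[1+X+r(1-X)\big]Se^{iz}dz .
$$
Equation (S5) with $m=\kappa=1$ gives $\mu_1=-1$, $\mu_2=0$, $\mu_3=\frac23$ and $\mu_4=-\frac16$. The term proportional to $r$ inside the integral cancels, and the integral equals $\frac43\pi\operatorname{sech}(\pi/2)$. The squared normalizations of $Y$ and $Y'$ are $2$ and $2(1+r^2)$. Hence
$$
\Gamma_s=\frac{4\pi^2\beta^2}{9\cosh^2(\pi/2)}\,\frac{r^2(r-1)}{1+r^2}. \tag{S11}
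$$

*Energy balance.* The three channels have frequencies $1/2$, $1$ and $1/2$. Summing over both directions and restoring $a$, the radiated power is $a^5(\Gamma_1+2\Gamma_2+\Gamma_s)$. The soliton energy is
$$
\tfrac12\int(|\psi_z|^2+n^2)\,dz=\rho a+a^3/3 .
$$
Equating its rate of loss to the radiated power, with $\omega=a^2/2$, gives (14).

At $r=3$, Eqs. (S10) and (S11) give $\Gamma_1\approx0.22\,\alpha^2$, $\Gamma_2\approx0.11\,\beta^2$ and $\Gamma_s\approx1.25\,\beta^2$. For $\alpha=\beta$, the fractional loss of frequency per beat is $8\pi(\Gamma_1+2\Gamma_2+\Gamma_s)/(1+r)\approx10.6\,\beta^2$, which gives the estimate in the main text.
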